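\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\T{{\mathbb T}}
\def\O{\Omega}
\def\e{\varepsilon}
\def\p{\varphi}
\def\bp{\bar\partial}
\def\ddb{i\partial\bar\partial}
\def\cH{{\mathcal H}}
\def\Av{{\rm Av}}
\def\dist{{\rm dist}}
\def\ws{\noindent$\Box$ }
\def\bs{~\hfill\rule{7pt}{7pt}\medskip}

\title{\bf Almost periodic holomorphic chains and the mappings that define them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which almost periodic holomorphic chains of codimension $q$ in a tube $T_\O\subset\C^m$ are defined by holomorphic almost periodic mappings. The support of every such chain turns out to be the zero set of $m+1$ holomorphic almost periodic functions. To each chain $Z$ we attach a class $c(Z)\in H^{2q}(K,\Z)$, where $K$ is the Bohr compactification of $\R^m$. If $Z$ is given by $q$ almost periodic equations near its support, then $(q-1)!\,Z$ is the zero chain of a regular almost periodic mapping into $\C^q$ if and only if $c(Z)=0$. In codimension two this is a criterion for $Z$ itself. Without regularity, discrete sets meet no such obstruction: for $m\ge2$, every almost periodic discrete set is, on each subtube, the zero set of an almost periodic mapping into $\C^m$. The vertex set of a generic Penrose tiling is also a zero set of this kind.
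\end{abstract}

\section*{}

The zeros of a holomorphic almost periodic function repeat themselves almost periodically. The converse question, which configurations of zeros actually occur, goes back to Jessen and Tornehave \cite{JT} and to Krein and Levin \cite{KL}. For a single function it is settled. Tornehave \cite{T} found an obstruction for divisors in a strip. Favorov \cite{F1}, \cite{F} proved that an almost periodic divisor in a tube belongs to a holomorphic almost periodic function exactly when its Chern class in $H^2(K,\Z)$ vanishes, $K$ being the Bohr compactification of $\R^m$.

For systems of equations, divisors are replaced by the almost periodic holomorphic chains of Favorov, Rashkovskii and Ronkin \cite{FRR}. The survey \cite{FR} names as the central problem of the subject the question whether a given divisor or chain is generated by an almost periodic function or mapping. In codimension $q>1$ the known results go in the other direction. The zero chain of an almost periodic mapping into $\C^q$ is almost periodic if the mapping is {\it regular} in Ronkin's sense \cite{R}, that is, if the zero sets of all limits of its translates have codimension $q$. Without regularity this can fail \cite{FRR}.

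The method used for divisors does not carry over. A chain comes with no local system of $q$ equations, and it may have none. Even when equations exist, the problem is nonlinear and does not reduce to a Cousin problem. Finally, regular and non-regular mappings behave quite differently.

We obtain three answers. If extra equations are allowed, there is no obstruction: the support of any almost periodic chain, however singular, is the zero set of $m+1$ almost periodic functions (Theorem~\ref{t-A}).

For regular mappings into $\C^q$ an Oka principle holds (Theorem~\ref{t-oka}). Once a chain $Z$ has $q$ equations in a neighborhood of its support, which is obviously necessary, a single class $c(Z)\in H^{2q}(K,\Z)$ decides whether $(q-1)!\,Z$ is realizable on the whole tube (Theorem~\ref{t-class}). For uniformly nonsingular chains of codimension two, realizability is equivalent to the vanishing of two cohomology classes (Theorem~\ref{t-smooth}).

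For arbitrary mappings of $\C^m$ into itself, $m\ge2$, we describe which subsets of an almost periodic discrete set, with bounded imaginary part, are zero sets: they are the subsets that are open and closed in the Bohr topology (Theorem~\ref{t-disc}). No cohomology class enters, in contrast with the case $m=1$.

The model for the second group of results is the theory of complete intersections in Stein manifolds due to Forster and Ramspott \cite{FoR}. We also borrow Serre's construction of rank two bundles \cite{Se}, and two devices from commutative algebra: the relation $s(1-s)=\sum a_kf_k$, as used by Mohan Kumar \cite{MK}, and Boraty\'nski's thickening of multiplicity $(q-1)!$ \cite{Bor}. In the almost periodic setting, Brudnyi and Kinzebulatov \cite{BK} proved Cartan's theorems for sheaves that have local free resolutions. Proposition~\ref{p-dolb} and the nonsingular case of Proposition~\ref{p-jets} belong to that circle of results. For general chains no such resolutions are at hand, and we use $L^2$ estimates with potentials of the kind introduced by Skoda \cite{Sk}.

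The paper is arranged in the following way.

Section 1 fixes the definitions. In Section 2 we solve the $\bp$-equation with singular weights, continuously in a parameter. Section 3 constructs equations for an arbitrary chain. Section 4 contains the Oka principle. In Section 5 we define $c(Z)$ and prove the criteria for regular mappings. Section 6 deals with discrete sets and non-regular mappings, and Section 7 lists what remains open.

\section{Definitions and preliminary facts}

Throughout, $\O\subset\R^m$ is a convex domain and $T_\O=\{z=x+iy:\,y\in\O\}$. A {\it subtube} is $T_{\O'}$ with convex $\O'\Subset\O$. We put $\langle z,w\rangle=\sum z_kw_k$. The symbol $C(y)$ stands for locally bounded functions of $y$ alone.

We write the group $K$ additively and let $j:\R^m\to K$ be the canonical map. Put $X=K\times\O$. The topology induced on $T_\O$ by the map $z\mapsto(jx,y)\in X$ is the {\it Bohr topology}. A function $f$ on an open subset of $X$ is the same thing as a family of functions $f_\tau(z)=f(\tau+jx,y)$, $\tau\in K$, such that
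\begin{equation}\label{equiv}
f_{\tau+jt}(z)=f_\tau(z+t),\qquad t\in\R^m.
\end{equation}
We call $f$ {\it holomorphic} if it is continuous and all $f_\tau$ are holomorphic. We call it {\it smooth} if all derivatives of $f_\tau$ exist and are continuous in $(\tau,z)$. The symbols $\bp f$ and $df$ refer to the variable $z$. Disjoint closed subsets of $X$ are separated by smooth functions, as one sees by convolution in $z$.

The map $f\mapsto f_0$ identifies the Fr\'echet algebra $H(X)$ of holomorphic functions on $X$ with the algebra of holomorphic almost periodic functions on $T_\O$. Finite sums $\sum c_ke^{i\langle\lambda_k,z\rangle}$, $\lambda_k\in\R^m$, are dense in it. See \cite{F}, Sections 1 and 2.

A {\it chain} $Z$ of codimension $q$, $1\le q\le m$, is a locally finite sum of irreducible analytic sets of dimension $p=m-q$ with positive integer coefficients. Its support is $|Z|$. The chain is {\it almost periodic} if $t\mapsto\int_{Z-t}\omega$ is almost periodic for each continuous $(p,p)$-form $\omega$ with compact support. Then the volume of $Z$ in small balls is bounded on subtubes, and $t\mapsto Z-t$ extends to a weakly continuous map $\tau\mapsto Z_\tau$ on $K$. By Bishop's theorem every $Z_\tau$ is a chain (\cite{Ch}, \S16). By Lelong's lower bound for the volume, the set
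$$
Y=\{(\tau,y)\in X:\ iy\in|Z_\tau|\}
$$
is closed. We keep this notation whenever a chain is given.

We call $Z$ {\it uniformly nonsingular} if every $Z_\tau$ is a submanifold with multiplicity one. For $q=m$ this means that $Z$ is a set whose points are uniformly separated in each subtube.

If the zero set of a holomorphic mapping $f$ into $\C^q$ has codimension $q$, its {\it zero chain} $Z_f$ counts each component with the local degree of $f$ on a generic transversal. A mapping $f\in H(X)^q$ is {\it regular} if the zero set of every $f_\tau$ is empty or has codimension $q$. In this case $Z=Z_{f_0}$ is almost periodic and $Z_\tau=Z_{f_\tau}$ \cite{FRR}. We then say that $Z$ is {\it regularly realizable}.

A {\it defining system} for $Z$ is a holomorphic mapping $g$ from some neighborhood of $Y$ in $X$ into $\C^q$ such that $Z_{g_\tau}=Z_\tau$ for all $\tau$. Every regularly realizable chain has one. For a uniformly nonsingular discrete set, $g_\tau(z)=z-a$ near $a\in Z_\tau$ is a defining system.

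\section{The $\bp$-equation with a parameter}

Let $D\subset\C^n$ be a convex domain and $\beta=\ddb|z|^2$. Let $U:K\times D\to[-\infty,-1]$ be continuous. Assume that $U_\tau=U(\tau,\cdot)$ equals $-\infty$ on a proper analytic set and is smooth outside it. Assume also that
\begin{equation}\label{hess}
\ddb U_\tau\ge-\vartheta\beta,\qquad \ddb\p\ge(2\vartheta+n+2)\beta
\end{equation}
for some continuous $\vartheta\ge0$ and smooth $\p$ on $D$. Put
$$
L_\tau=\log(-U_\tau),\qquad W_\tau=U_\tau-L_\tau+\p,\qquad
\|v\|_\tau^2=\int_D|v|^2e^{-W_\tau}.
$$
Let $\cH_\tau$ be the space of holomorphic functions of finite norm. We have $W_\tau\le\p$, and $W_\tau$ is plurisubharmonic with
$$
\ddb W_\tau\ge(n+2)\beta+i\partial L_\tau\wedge\bp L_\tau .
$$
Hence H\"ormander's estimate, in the form of \cite{D}, Theorem 4.1, solves the equation $\bp u=\omega+a\,\bp L_\tau$, whenever the right side is a $\bp$-closed locally square integrable $(0,1)$-form, with
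\begin{equation}\label{horm}
\|u\|_\tau\le\|\omega\|_\tau+\|a\|_\tau .
\end{equation}

\begin{prop}\label{p-min}
Let $\omega_\tau$ be $\bp$-closed $(0,1)$-forms for $\tau$ in an open subset of $K$, and let $\tau\mapsto\omega_\tau e^{-W_\tau/2}$ be continuous into $L^2(D)$. Let $v_\tau$ be the solution of $\bp v=\omega_\tau$ of least norm $\|\cdot\|_\tau$. Then $\tau\mapsto v_\tau e^{-W_\tau/2}$ is continuous into $L^2(D)$.
\end{prop}

\ws Fix $\sigma$. Take a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $A>0$ put $\chi_\tau=\chi(L_\tau-A)$ and $\chi'_\tau=\chi'(L_\tau-A)$. Then
$$
\omega_\tau-\bp(\chi_\tau v_\sigma)=(\omega_\tau-\chi_\tau\omega_\sigma)-\chi'_\tau v_\sigma\bp L_\tau .
$$
By (\ref{horm}) and the minimality of $v_\tau$,
$$
\|v_\tau\|_\tau\le\|\chi_\tau v_\sigma\|_\tau+\|\omega_\tau-\chi_\tau\omega_\sigma\|_\tau+\|\chi'_\tau v_\sigma\|_\tau .
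$$
For fixed $A$ the functions $\chi_\tau e^{(\p-W_\tau)/2}$ and $\chi'_\tau e^{(\p-W_\tau)/2}$ are bounded and continuous on $K\times D$. Also $v_\sigma e^{-\p/2}$ and $\omega_\sigma e^{-\p/2}$ lie in $L^2$. So the right side is continuous in $\tau$. Its value at $\sigma$ tends to $\|v_\sigma\|_\sigma$ as $A\to\infty$. Therefore $\limsup_{\tau\to\sigma}\|v_\tau\|_\tau\le\|v_\sigma\|_\sigma$.

Since $e^{W_\tau/2}$ is continuous on $K\times D$, every weak cluster point of $v_\tau e^{-W_\tau/2}$ as $\tau\to\sigma$ has the form $ve^{-W_\sigma/2}$ with $\bp v=\omega_\sigma$. Its norm is at most $\|v_\sigma\|_\sigma$, so $v=v_\sigma$. Weak convergence together with the bound on the norms gives strong convergence.\bs

\begin{prop}\label{p-fam}
Let $\sigma\in K$, let $g$ be holomorphic near $a\in D$, and let $|g|^2e^{-W_\sigma}$ be integrable near $a$. Then there is a family $g_\tau\in\cH_\tau$, $\tau\in K$, bounded in norm and continuous in $(\tau,z)$, such that the $1$-jet of $g_\sigma$ at $a$ is as close as we wish to that of $g$.
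\end{prop}

\ws Let $\chi$ be a cut-off function equal to $1$ near $a$, with small support. Solve $\bp u=g\,\bp\chi$ with the weight
$$
W_\sigma+(n+1)\log\frac{|z-a|^2}{1+|z-a|^2},
$$
whose Levi form is at least $\beta$. Then $u$ vanishes to second order at $a$, so $g'=\chi g-u\in\cH_\sigma$ has the same $1$-jet as $g$.

Approximate $g'$ in the norm $\|\cdot\|_\sigma$ by a smooth function $\psi$ with compact support in $\{U_\sigma>-\infty\}$. For $\tau$ near $\sigma$, Proposition~\ref{p-min} applies to $\omega_\tau=\bp\psi$. The function $g_\tau=\psi-v_\tau$ is the orthogonal projection of $\psi$ onto $\cH_\tau$, so $\|g_\sigma-g'\|_\sigma\le\|\psi-g'\|_\sigma$. It remains to multiply by a cut-off function of $\tau$.\bs

When $D=T_\O$, the functions $\vartheta$ and $\p$ will depend only on $y$. For any such $\vartheta$ there is a convex $\p(y)$ that satisfies (\ref{hess}) and exceeds any given $C(y)$. Since $W_\tau\le\p$, a family $g_\tau\in\cH_\tau$ that is bounded in norm is then uniformly bounded on subtubes.

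Put $\gamma(z)=(2/\pi)^{m/4}e^{-\langle z,z\rangle}$, so that $\int_{\R^m}\gamma(z-t)^2dt=1$ for all $z$. For a continuous family $v_\tau$ of functions or forms on $T_\O$, uniformly bounded on subtubes, put
$$
(\Av\,v)_\tau(z)=\int_{\R^m}\gamma(z-t)\,v_{\tau+jt}(z-t)\,dt .
$$
This family satisfies (\ref{equiv}), so it lives on $X$. The operator $\Av$ commutes with $\bp$. If $f$ is already given on $X$, then $\Av(\gamma f)=f$.

\begin{prop}\label{p-dolb}
Every smooth $\bp$-closed $(0,k)$-form $\omega$ on $X$, $k\ge1$, equals $\bp v$ for a smooth form $v$ on $X$.
\end{prop}

\ws Choose $\p(y)$ with $\ddb\p\ge\beta$ and $|\gamma\omega_\tau|^2e^{-\p}\le e^{-|z|^2}$. Let $v_\tau$ be the minimal solution of $\bp v_\tau=\gamma\omega_\tau$ in $L^2(T_\O,e^{-\p})$. It is obtained by a bounded linear operator, so it is continuous in $\tau$. It satisfies the elliptic system $\bp v_\tau=\gamma\omega_\tau$, $\bp^*_\p v_\tau=0$, whose coefficients do not depend on $x$. Hence all its derivatives are continuous in $(\tau,z)$ and bounded on subtubes. Take $\Av\,v$.\bs

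\begin{prop}\label{p-idem}
Let the zero set of $f\in H(X)^q$ be the union of two disjoint closed sets $Y_0$ and $Y_1$. Then there are $s\in H(X)$ and $a\in H(X)^q$ such that $s(1-s)=\langle a,f\rangle$, $s=0$ on $Y_0$, and $s=1$ on $Y_1$.
\end{prop}

\ws We use the Koszul complex in the formalism of \cite{An}. Adjoin anticommuting generators $e_1,\dots,e_q$ of degree $-1$ to the algebra of smooth $(0,*)$-forms on $X$. Let $\nabla=\delta_f-\bp$, where $\delta_f$ is the antiderivation with $\delta_fe_k=f_k$. By Proposition~\ref{p-dolb}, the cohomology of $\nabla$ in degree $0$ is the ring $H(X)/(f_1,\dots,f_q)$.

Outside the zero set of $f$ put $\xi=\sum\bar f_ke_k/|f|^2$ and $u=\sum_{k\ge0}\xi\wedge(\bp\xi)^k$. Then $\nabla u=1$. Let $\chi$ be smooth, equal to $0$ near $Y_0$ and to $1$ near $Y_1$. The cocycle $w=\nabla(\chi u)$ extends smoothly to $X$, by $0$ near $Y_0$ and by $1$ near $Y_1$. The cocycle $w(1-w)$ vanishes near $Y_0\cup Y_1$, so it equals $\nabla(uw(1-w))$. Thus the class of $w$ is an idempotent; let $s\in H(X)$ represent it. The scalar component of a coboundary vanishes where $f=0$, so $s=\chi$ there.\bs

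\section{Equations for an arbitrary chain}

Let $Z$ be an almost periodic chain of codimension $q$. Denote by $I$ the closed ideal of functions in $H(X)$ that vanish on $Y$. A regular point of $|Z_\tau|$ of multiplicity one will be called {\it simple}.

\begin{prop}\label{p-jets}
Let $\sigma\in K$ and $a\in T_\O$. If $a\notin|Z_\sigma|$, every $1$-jet at $a$ is the jet of some $f_\sigma$ with $f\in I$. If $a$ is a simple point of $Z_\sigma$, the same holds for the $1$-jet of every germ that vanishes on $|Z_\sigma|$.
\end{prop}

\ws Choose a smooth function $r(y)$ with $0<r(y)<\min\{1,\frac12\dist(y,\partial\O)\}$. Choose a smooth $\eta_0\ge0$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\eta(z,\zeta)=\eta_0(|z-\zeta|/r(y))$ and $dd^c=(i/\pi)\partial\bp$. Define
$$
P_\tau(z)=\int_{\zeta\in Z_\tau}\eta(z,\zeta)\log|z-\zeta|\,\big(dd^c_\zeta\log|z-\zeta|\big)^p
$$
for $z\notin|Z_\tau|$, and $P_\tau=-\infty$ on $|Z_\tau|$. Outside the supports this function is smooth in $z$ and continuous in $(\tau,z)$.

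Let $\alpha=dd^c\log|z-\zeta|$, taken in both variables. Then $P_\tau$ is the direct image of $\eta\log|z-\zeta|\,\alpha^p$ from $T_\O\times Z_\tau$. So $dd^cP_\tau$ is the direct image of the positive form $\eta\,\alpha^{p+1}$ plus terms that contain derivatives of $\eta$. These terms are supported where $|z-\zeta|\ge r(y)/2$. The bound on the volumes gives $\ddb P_\tau\ge-C(y)\beta$.

Let $\nu(z,r)$ be the volume of $Z_\tau$ in the ball $B(z,r)$, divided by the volume of a ball of radius $r$ in $\C^p$. For $z\notin|Z_\tau|$, Lelong's formula says that $\nu(z,r)$ is the mass of $(dd^c_\zeta\log|z-\zeta|)^p$ on $Z_\tau\cap B(z,r)$. Integration by parts yields
$$
\Big|P_\tau(z)+\int_0^{r(y)/2}\nu(z,r)\,\frac{dr}r\Big|\le C(y).
$$
Let $d=\min\{1,\dist(z,|Z_\tau|)\}$. We have $\nu=0$ for $r\le d$, and $\nu\ge(1-d/r)^{2p}$ for $d<r<r(y)$. Near a simple point we also have $\nu\le1+Cr$. Consequently
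\begin{equation}\label{pot}
P_\tau\le\log d+C(y)\ \text{ everywhere},\qquad P_\tau\ge\log d-C\ \text{ near a simple point}.
\end{equation}
In particular $P$ is continuous as a map into $[-\infty,\infty)$.

Apply Section 2 with $U_\tau=2qP_\tau-\rho(y)$, where $\rho$ is smooth and so large that $U\le-1$. By (\ref{pot}), $e^{-W_\tau}$ is integrable near no point of $|Z_\tau|$, so the functions in $\cH_\tau$ vanish on $|Z_\tau|$. Near a simple point $e^{-W_\sigma}\le Cd^{-2q}|\log d|$. Thus every germ $g$ mentioned in the statement satisfies the hypothesis of Proposition~\ref{p-fam}. Let $g_\tau$ be a family provided by that proposition.

For each character $\lambda$ of $K$, the function $f^\lambda=\Av(\lambda(\tau)g_\tau)$ belongs to $I$. Let $l$ be a linear functional on $1$-jets at $a$ that annihilates all $f_\sigma$, $f\in I$. The function
$$
k(t)=l\big(\gamma(\cdot-t)\,g_{\sigma+jt}(\cdot-t)\big)
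$$
is continuous and integrable on $\R^m$. The equalities $l(f^\lambda_\sigma)=0$ say that its Fourier transform vanishes. Hence $l(\gamma g_\sigma)=k(0)=0$, and in the limit $l(\gamma g)=0$. Since $\gamma$ has no zeros, the assertion follows.\bs

\begin{thm}\label{t-A}
For every almost periodic chain $Z$ of codimension $q$ in $T_\O$ there is a holomorphic almost periodic mapping $f:T_\O\to\C^{m+1}$ whose zero set is $|Z|$ and whose differential has rank $q$ at every simple point of $Z$.
\end{thm}

\ws Let $Q\subset T_\O\setminus|Z|$ be compact. By Proposition~\ref{p-jets}, some finite-dimensional subspace $I'\subset I$ has no common zeros on $Q$. For any $f\in I^{m+1}$, a dimension count shows that $(f+f')_0$ has no zeros on $Q$ for almost all $f'\in(I')^{m+1}$. So the mappings without zeros on $Q$ form a dense open subset of $I^{m+1}$.

The same argument applies to the condition that the differential has rank $q$ on a compact set of simple points. Indeed, the $(m+1)\times q$ matrices of smaller rank have codimension $p+2>p$. Baire's theorem completes the proof.\bs

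\section{The Oka principle}

We use the following theorem (\cite{Fo}, Theorem 5.4.4). Let a holomorphic submersion onto a Stein manifold $\Sigma$ be a holomorphic fiber bundle over each stratum of a finite analytic stratification of $\Sigma$. Let its fibers be Oka manifolds, for example homogeneous spaces of complex Lie groups. Then every continuous section that is holomorphic near a compact $H(\Sigma)$-convex set $\Sigma_0$ is homotopic to a holomorphic section approximating it on $\Sigma_0$.

Let $B$ be a closed algebraic submanifold of an affine space, and let $E\subset B\times\C^r$ be open. Assume that, over each stratum of an algebraic stratification of $B$, the set $E$ is empty or is a holomorphic fiber bundle with homogeneous fiber. Fix a holomorphic mapping $b:X\to B$. Call a continuous mapping $h$ into $\C^r$ {\it admissible} if $(b,h)$ takes values in $E$.

\begin{prop}\label{p-step}
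Let $X_k=K\times\overline{\O}_k$, where $\O_1\Subset\O_2\Subset\O_3\Subset\O$ are convex and $\O_1$ may be empty. Let $h$ be admissible on $X_3$ and holomorphic near $X_1$. Then there is $h'\in H(X)^r$ that is as close as we wish to $h$ on $X_1$ and is homotopic to $h$ over $X_2$ through admissible mappings.
\end{prop}

\ws Take $\e$ so small that the $10\e$-neighborhood of $(b,h)(X_3)$ in $B\times\C^r$ lies in $E$. For $\lambda_1,\dots,\lambda_N\in\R^m$ that span $\R^m$ and are independent over $\Z$, put
$$
\iota=(e^{i\langle\lambda_k,z\rangle})_{k\le N}:\ X\to(\C^*)^N .
$$
By Kronecker's theorem, $\iota(X_k)$ is a compact logarithmically convex Reinhardt set.

Choose the $\lambda_k$ so that three approximations hold within $\e$. A Laurent polynomial mapping $R\circ\iota$ approximates $b$ on $X_3$. A Laurent polynomial mapping $H_1\circ\iota$ approximates $h$ near $X_1$. A continuous mapping $H_0\circ\iota$ approximates $h$ on $X_3$. Patch $H_1$ and $H_0$ by a cut-off function of the moduli of the coordinates. We get a continuous mapping $H$, holomorphic near $\iota(X_1)$, with $|H\circ\iota-h|<\e$ on $X_3$.

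Let $D$ be a logarithmically convex Reinhardt neighborhood of $\iota(X_3)$, and put
\begin{align*}
\Sigma&=\{(v,w)\in B\times D:\ |v-R(w)|<2\e\},\\
\Sigma_0&=\{(v,w)\in B\times\iota(X_1):\ |v-R(w)|\le\e\}.
\end{align*}
Then $\Sigma$ is Stein and $\Sigma_0$ is compact and $H(\Sigma)$-convex. If $D$ is thin enough, $(v,H(w))\in E$ for all $(v,w)\in\Sigma$. So $H$ is a section of the pull-back of $E$ to $\Sigma$. By the theorem quoted above, it is homotopic to a holomorphic section $H'$ that is $\e$-close to it on $\Sigma_0$.

The mapping $(b,\iota)$ sends $X_3$ into $\Sigma$ and $X_1$ into $\Sigma_0$. Hence $H'\circ(b,\iota)$ is holomorphic inside $X_3$ and is $2\e$-close to $h$ on $X_1$. It is admissibly homotopic to $H\circ\iota$, and so to $h$. Approximate it on $X_2$ by exponential sums.\bs

\begin{thm}\label{t-oka}
An almost periodic chain $Z$ of codimension $q$ is regularly realizable if and only if there are a defining system $g$ and a continuous mapping $\phi:X\to\C^q$ with zero set $Y$ such that $\phi=Mg$ near $Y$ for a continuous invertible matrix function $M$.
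\end{thm}

\ws The necessity is clear. We prove the sufficiency in three steps.

{\it Step 1: a global mapping with extra zeros.} Let $\chi$ be smooth, equal to $1$ near $Y$, and supported in the domain of $g$. Apply Section 2 with
$$
U=(m+2)\,\chi\log|g|^2-\rho(y),
$$
where $\rho$ is so large that $U\le-1$. The forms $\omega_\tau=\gamma\,g_\tau\bp\chi_\tau$ are supported where $U\ge-C(y)$. So for large $\p$ their components satisfy the hypothesis of Proposition~\ref{p-min}. Let $v_\tau$ be the minimal solutions. The family $\gamma\chi_\tau g_\tau-v_\tau$ is holomorphic, continuous and bounded on subtubes. Put
$$
f=\Av(\gamma\chi g-v)=\chi g-\Av\,v\in H(X)^q .
$$
Near $Y$ the mapping $v_\tau$ is holomorphic, and the local integrals of $|v_\tau|^2|g_\tau|^{-2m-4}$ are at most $C(y)$. Apply the mean value inequality on a ball centered at $z$ of radius $|g_\tau(z)|/C(y)$, on which $|g_\tau|\le2|g_\tau(z)|$. It gives $|v_\tau|\le C(y)|g_\tau|^2$. By (\ref{equiv}), $|f-g|\le C(y)|g|^2$ near $Y$.

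Thus $f=M_0g$ near $Y$, where $M_0={\rm Id}+(f-g)\bar g^{\,T}/|g|^2$ is continuous and equals ${\rm Id}$ on $Y$. In particular the zero set of $f$ is the disjoint union of $Y$ and a closed set $Y_1$. Take $s$ and $a$ from Proposition~\ref{p-idem}, with $s=0$ on $Y$ and $s=1$ on $Y_1$.

{\it Step 2: a lifting problem.} The triple $b=(f,a,s)$ maps $X$ into the smooth quadric $B=\{s(1-s)=\langle a,f\rangle\}\subset\C^{2q+1}$, and $Y$ is the preimage of $B'=\{f=0,\ s=0\}$. For a pair $h=(A,c)$, consisting of a $q\times q$ matrix and a vector, put $F=Af+sc$. Where $s\ne1$ we have
\begin{equation}\label{F}
F=\Big(A+\frac{c\,a^T}{1-s}\Big)f .
\end{equation}
Define $E$ by the condition $F\ne0$ over $B\setminus B'$, and by $\det(A+ca^T)\ne0$ over $B'$. It is open by (\ref{F}), because near $B'$ the equality $f=0$ forces $s=0$. Over these two strata it is a fiber bundle, with fibers $(\C^q\setminus\{0\})\times\C^{q^2}$ and $GL_q(\C)\times\C^q$.

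The equation $Af+sc=\phi$ has the solution $(MM_0^{-1},0)$ near $Y$. It also has a continuous solution outside $Y$, since $(f,s)\ne0$ there. A partition of unity gives an admissible mapping $h^0$ on $X$.

{\it Step 3: exhaustion.} Exhaust $X$ by sets $X_\nu=K\times\overline{\O}_\nu$, with $X_0=\emptyset$. Suppose $h^\nu$ is admissible on $X$ and holomorphic near $X_\nu$. Apply Proposition~\ref{p-step} to $X_\nu\subset X_{\nu+2}\subset X_{\nu+3}$. Evaluate the homotopy at a time that depends on $y$, equal to $1$ near $\overline\O_{\nu+1}$ and to $0$ outside $\O_{\nu+2}$. This gives the next mapping $h^{\nu+1}$. If the approximations are close enough, the $h^\nu$ converge to an admissible holomorphic mapping $(A,c)$.

Now $F=Af+sc\in H(X)^q$ has zero set $Y$, so it is regular. By (\ref{F}), near $Y$ it is the product of $g$ and a continuous invertible matrix. Such a factor does not change local degrees, so $Z_{F_0}=Z$.\bs

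{\bf Example.} Every uniformly separated almost periodic set $Z\subset\R^m$ is regularly realizable in $\C^m$. Indeed, let $\chi(x)$ be the sum of the translates to the points of $Z_\tau$ of a fixed bump function with small support, equal to $1$ near the origin. Let $a\in Z_\tau$ be a point nearest to $x$. Then $\phi_\tau=\chi\cdot(z-a)+i(1-\chi)(1,0,\dots,0)$ satisfies the condition of the theorem.

\section{The class of a chain and regular realizability}

We use sheaf cohomology with integer coefficients; $H^k_Y$ denotes cohomology with supports in $Y$. The group $K$ is the inverse limit of the tori dual to the finitely generated subgroups of $\R^m$. Hence $H^k(X)=H^k(K)=\bigwedge^k_\Z\R^m$. This group has no torsion, and the cohomology of each of these tori injects into it.

\begin{prop}\label{p-class}
For an almost periodic chain $Z$ of codimension $q$ we have $H^k_Y(X)=0$ for $k<2q$. There is exactly one class $u(Z)\in H^{2q}_Y(X)$ whose pull-back under each map $z\mapsto(\tau+jx,y)$ is the fundamental class of $Z_\tau$.
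\end{prop}

\ws Let $\tilde Y=\{(\tau,z):z\in|Z_\tau|\}$. The pair $(K\times T_\O,\tilde Y)$ is homeomorphic to $(X\times\R^m,Y\times\R^m)$, so we may work with it. Let ${\rm pr}:K\times T_\O\to K$ be the projection; its fiber is an oriented cell of dimension $2m$. Verdier duality (\cite{KS}, Chapter III) gives
$$
H^k_{\tilde Y}(K\times T_\O)={\rm Hom}\big(R\,{\rm pr}_!\Z_{\tilde Y},\ \Z_K[k-2m]\big),
$$
compatibly with restriction to the fibers. The sheaf $R^l{\rm pr}_!\Z_{\tilde Y}$ has stalks $H^l_c(|Z_\tau|)$, so it vanishes for $l>2p$. Therefore the group above is zero for $k<2q$. For $k=2q$ it is the group of sheaf homomorphisms $R^{2p}{\rm pr}_!\Z_{\tilde Y}\to\Z_K$. Such a homomorphism is determined by its stalks, which proves uniqueness.

For existence we must check that integration over $Z_\tau$ is locally constant on each local section of $R^{2p}{\rm pr}_!\Z_{\tilde Y}$. Represent the value of the section at $\sigma$, with real coefficients, by a smooth compactly supported $2p$-form $\omega$ on $T_\O$ that is closed near $|Z_\sigma|$. For $\tau$ near $\sigma$ the form is closed near $|Z_\tau|$ and represents the value at $\tau$. The integral $\int_{Z_\tau}\omega$ is continuous in $\tau$ and is an integer, so it is locally constant.\bs

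The image of $u(Z)$ in $H^{2q}(K)$ will be called the {\it class} $c(Z)$ of the chain. It is additive in $Z$, and it vanishes if $|Z|$ misses a subtube. For divisors it is the Chern class of \cite{F}, up to the sign convention.

If $g$ is a defining system, then by uniqueness $u(Z)$ is the pull-back under $g$ of the generator of $H^{2q}_{\{0\}}(\C^q)$. Hence $c(Z)=0$ if some multiple of $Z$ is regularly realizable, even on a single subtube.

For the converse one would expect further obstructions, coming from the homotopy groups of spheres. The next proposition removes them; it relies on the divisibility of the group $\R^m$.

\begin{prop}\label{p-triv}
A complex vector bundle over $X$ whose Chern classes vanish is trivial.
\end{prop}

\ws The bundle, of rank $q$, say, is pulled back from $K$, and hence from one of the tori $\T^N$. Its Chern classes on $\T^N$ vanish by injectivity. So its classifying map lifts to the homotopy fiber $\Psi$ of
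$$
(c_1,\dots,c_q):\ BU(q)\to\prod_{k\le q}K(\Z,2k).
$$
This map is a rational equivalence and an isomorphism on $\pi_2$. Thus $\Psi$ is simply connected and has finite homotopy groups.

The successive obstructions to contracting a map $\T^N\to\Psi$ lie in $H^k(\T^N,\pi_k\Psi)$, $k\le N$. The covering $[n]:\T^N\to\T^N$ acts on this group as multiplication by $n^k$. Killing the obstructions one at a time, we find that the bundle becomes trivial after pull-back by some $[n]$. The projection $K\to\T^N$ factors through $[n]$, because the frequencies may be divided by $n$.\bs

\begin{thm}\label{t-class}
Let an almost periodic chain $Z$ of codimension $q$ in $T_\O$ have a defining system. Then $(q-1)!\,Z$ is regularly realizable if and only if $c(Z)=0$.

In particular, an almost periodic chain of codimension two is regularly realizable if and only if it has a defining system and $c(Z)=0$.
\end{thm}

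\ws Only the sufficiency remains to be proved. Put $k=(q-1)!$ and $v^{(k)}=(v_1^k,v_2,\dots,v_q)$ for $v\in\C^q$. Let $g$ be a defining system on a neighborhood $O$ of $Y$. Then $g^{(k)}$ is a defining system for $kZ$.

Let $e_1$ be the first basis vector. By Bott's theorem \cite{Bo}, the fibration $GL_q(\C)\to\C^q\setminus\{0\}$, $A\mapsto Ae_1$, maps $\pi_{2q-1}$ onto the multiples of $k$. The self-map $v\mapsto v^{(k)}$ of $\C^q\setminus\{0\}$ has degree $k$. So $v^{(k)}=\mu(v)e_1$ for a continuous mapping $\mu:\C^q\setminus\{0\}\to GL_q(\C)$.

Glue the trivial bundles of rank $q$ over $O$ and over $X\setminus Y$ by the matrix $\mu\circ g$. The resulting bundle $\mathcal E$ has a section $\phi$, given by $g^{(k)}$ over $O$ and by $e_1$ over $X\setminus Y$.

Since $\mathcal E$ is trivial outside $Y$, its Chern classes come from $H^*_Y(X)$. By Proposition~\ref{p-class}, $c_l(\mathcal E)=0$ for $l<q$. The top class is the Euler class. Computing it from the section $\phi$, we get $c_q(\mathcal E)=k\,c(Z)=0$. So $\mathcal E$ is trivial by Proposition~\ref{p-triv}.

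In a global trivialization, $\phi$ is a continuous mapping $X\to\C^q$ with zero set $Y$, and $\phi=Mg^{(k)}$ on $O$ with $M$ continuous and invertible. Apply Theorem~\ref{t-oka}.\bs

For nonsingular chains the existence of a defining system is also a topological matter. Let $Z$ be uniformly nonsingular. By Proposition~\ref{p-jets} and the implicit function theorem, the manifolds $Z_\tau$ depend continuously on $\tau$ in the $C^\infty$ topology. Their normal bundles therefore form a vector bundle $N$ over $Y$.

\begin{thm}\label{t-smooth}
Let $Z$ be a uniformly nonsingular almost periodic chain.

a) $Z$ has a defining system if and only if $N$ is topologically trivial.

b) If $Z$ has codimension two, it is regularly realizable if and only if $c(Z)=0$ in $H^4(K,\Z)$ and $c_1(N)=0$ in $H^2(Y,\Z)$.
\end{thm}

\ws a) A generically reduced complete intersection is reduced. So the differential of a defining system is a frame of $N^*$. Conversely, by the implicit function theorem, any $g\in I^q$ for which $dg$ is a frame of $N^*$ restricts to a defining system. We construct such a $g$ by exhaustion, with the sets $X_\nu$ used before.

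Suppose we have $g^\nu\in I^q$ and a continuous frame $\theta^\nu$ of $N^*$ over $Y$ that equals $dg^\nu$ near $Y\cap X_\nu$. We start with $g^0=0$ and any frame $\theta^0$. By Proposition~\ref{p-jets} and compactness, we can extend $g^\nu$ to a tuple $e\in I^k$ that, over $X_{\nu+3}$, vanishes only on $Y$ and has differential of rank $q$ there. By a partition of unity, $\theta^\nu=h\,de$ on $Y\cap X_{\nu+3}$ for a continuous $q\times k$ matrix $h$ on $X_{\nu+3}$ that equals $({\rm Id},0)$ near $X_\nu$.

Let $B$ be the space of pairs $(v,\Delta)$, where $v\in\C^k$ and $\Delta$ is a $k\times m$ matrix. Put $b=(e,de)$, and define $E$ by the condition that $v\ne0$ or ${\rm rank}(h\Delta)=q$. This set is open. Stratify $B$ into the set $\{v\ne0\}$ and the sets $\{v=0,\ {\rm rank}\,\Delta=l\}$. Each nonempty fiber of $E$ is an affine space, or the product of an affine space and the manifold of $q\times l$ matrices of rank $q$.

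Proposition~\ref{p-step} gives a holomorphic matrix $h'$. Put $g^{\nu+1}=h'e$. It is close to $g^\nu$ on $X_\nu$. Cutting off the homotopy from $h$ to $h'$, as in Step 3 above, we get $\theta^{\nu+1}$. For close enough approximations, $g=\lim g^\nu$ is the required mapping.

b) The necessity follows from a). Let $c(Z)=0$ and $c_1(N)=0$. Then the structure group of $N$ reduces to $SU(2)$. Let $r:O\to Y$ be the retraction of a neighborhood of $Y$ that sends a point to the nearest point of $Z_\tau$. The vector $z-r(z)$ is a section of $r^*N$ that vanishes exactly on $Y$.

An $SU(2)$-bundle is trivialized by any section without zeros. So $r^*N$ extends to an $SU(2)$-bundle $\mathcal E$ over $X$, and our section extends without new zeros. Then $c_1(\mathcal E)=0$ and $c_2(\mathcal E)=c(Z)=0$. By Proposition~\ref{p-triv}, $\mathcal E$ is trivial, and hence so is $N$. Now use a) and Theorem~\ref{t-class}.\bs

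\begin{cor}
Let $Z\subset T_\O\subset\C^m$ be an almost periodic discrete set, uniformly separated in each subtube. Then $(m-1)!\,Z$ is regularly realizable if and only if $c(Z)=0$.
\end{cor}

{\bf Examples.} Both conditions in Theorem~\ref{t-class} are genuine restrictions.

1. Let $Z=\{z\in\C^m:(1+i\sqrt2)z_k\in\Z+i\Z,\ k=1,\dots,m\}$. This set is uniformly separated. It is the preimage of a point under a mapping $X\to\T^{2m}$ whose components have rationally independent frequencies. So $c(Z)$ is, up to sign, the exterior product of these frequencies, and it is not zero.

2. Let $Z^\delta\subset\R^2\subset\C^2$ be the chain made of the points $n$ and
$$
n+\tfrac14\big(\sin(n_1+\delta),\,\sin(n_2+\delta)\big),\qquad n\in\Z^2 .
$$
Its class is zero. The chain $Z^0$ has a double point at the origin. Suppose $g$ is a defining system for $Z^0$. Let $jn\to0$ along nonzero vectors $n=(n_1,0)$. The mapping $g_{jn}$ vanishes at $0$ and at $(\frac14\sin n_1,0)$, so $\partial g_0/\partial z_1(0)=0$. In the same way $\partial g_0/\partial z_2(0)=0$. The multiplicity of $g_0$ at the origin is then at least $4$, a contradiction. All points of $Z^{1/2}$ are simple, but $Z^0$ is a limit of its translates. So $Z^{1/2}$ has no defining system either.

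\section{Discrete sets and non-regular mappings}

An {\it almost periodic discrete set} is an almost periodic chain of dimension zero with all multiplicities equal to one. Its points need not be separated.

\begin{thm}\label{t-disc}
Let $m\ge2$, and let $Z'$ be an almost periodic discrete set in $T_\O\subset\C^m$. Let $Z\subset Z'$ be a subset whose imaginary parts lie in a compact set $\O_0\subset\O$. The following are equivalent:

a) $Z$ is the zero set of an entire almost periodic mapping $F:\C^m\to\C^m$ with nonzero Jacobian at each zero;

b) $Z$ is open and closed in $Z'$ in the Bohr topology.
\end{thm}

The idea is to put the points of $Z$ on parallel complex lines transversal to $\R^m$. The last component of the mapping has the prescribed zeros on each line. It is allowed to vanish identically on some lines in the limits of translates, and this is what cancels the obstructions of Section 5.

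\medskip
\ws Let $a\in Z'$. For $\tau$ near $0$, the chain $Z'_\tau$ has exactly one point $a(\tau)$ near $a$, and this point is continuous in $\tau$. The sets $\{a(jt)+t:\ jt\in V\}$, where $V$ runs over small neighborhoods of $0$ in $K$, form a base of Bohr neighborhoods of $a$ in $Z'$.

Assume a). Then $Z$ is closed, since $F$ is continuous in the Bohr topology. If $a\in Z$ and $jt$ is near $0$, then $F_{jt}$ has a zero near $a$. This zero lies in $Z-t\subset Z'_{jt}$, so it is $a(jt)$. Thus $Z$ is open.

Now assume b). Put $n=m-1$ and
$$
w=z_1+iz_2,\quad \zeta=z_1-iz_2,\quad z''=(z_3,\dots,z_m),\quad \Pi(z)=(w,z'')\in\C^n .
$$
The map $\Pi$ is proper on $\R^m+iQ$ for each compact $Q$, and $\zeta$ is a coordinate on its fibers. Since $Z'$ is countable, a real linear change of variables makes $\Pi$ injective on $Z'$.

{\it Step 1: twisted families.} Let $\kappa$ be a positive multiple of $2\pi$, to be fixed below. For $t\in\Z^m$ put $t'=t_1+it_2$ and
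$$
J_t(z)=\exp\big(-\kappa\overline{t'}\,w-\kappa|t'|^2/2\big).
$$
Then $J_{s+t}(z)=J_s(z)J_t(z+s)$ and $|J_t(z)|=\exp\frac\kappa2(|w|^2-|w+t'|^2)$. A {\it family of weight} $k\in\Z$ is a continuous map $\tau\mapsto f_\tau$ from $K$ to $H(\C^m)$ such that
$$
f_{\tau+jt}(z)=J_t(z)^kf_\tau(z+t),\qquad t\in\Z^m .
$$
These families form a Fr\'echet space. Suppose $g_\tau$ is any continuous family of entire functions with
\begin{equation}\label{dec}
|g_\tau(z)|\,e^{-k\kappa|w|^2/2}\le C(y)e^{-\delta|x|^2},\qquad\delta>0 .
\end{equation}
Then
$$
(S_kg)_\tau(z)=\sum_{t\in\Z^m}J_{-t}(z)^k\,g_{\tau+jt}(z-t)
$$
is a family of weight $k$.

{\it Step 2: the first $n$ components.} Let $\Xi=\Pi(Z'\cap(\R^m+i\O_0))$. We construct $h=(h^1,\dots,h^n)$ of weight $1$, depending only on $\xi=\Pi(z)$, such that $h_0$ vanishes on $\Xi$ and all zeros of $h_0$ in $\C^n$ are nondegenerate.

Take a continuous $\rho:\O\to[0,1]$ with compact support, equal to $1$ near $\O_0$. Put $\epsilon(y)=\min\{\frac12,\dist(y,\O_0)\}$. Let $\eta\ge0$ be a smooth function on $\C^n$, equal to $1$ near $0$ and to $0$ for $|\xi|\ge\frac12$. Define
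$$
U_\tau(\xi)=-1+n\sum_{a\in Z'_\tau}\rho({\rm Im}\,a)\,\eta(\xi-\Pi a)\log\big(|\xi-\Pi a|^2+\epsilon({\rm Im}\,a)\big).
$$
The number of nonzero terms is uniformly bounded. So the assumptions of Section 2 hold on $D=\C^n$ with a constant $\vartheta$ and with $\p=(\kappa-1)(|w|^2+2|y''|^2)$, provided $\kappa$ is large. We fix such a $\kappa$.

The functions in $\cH_\tau$ vanish on $\Pi(|Z'_\tau|\cap(\R^m+i\O_0))$. Since $\Pi$ is injective on $Z'$, every germ that vanishes at a point of $\Xi$ is square integrable near it with the weight $e^{-W_0}$. A family $g_\tau\in\cH_\tau$ that is bounded in norm satisfies
$$
|g_\tau|\le C(y'')\exp\big((\kappa-1)(|w|+1)^2/2\big).
$$
So $\lambda(\tau)g_\tau e^{-\langle z'',z''\rangle}$ satisfies (\ref{dec}) with $k=1$, for each character $\lambda$ of $K$.

Let $\mathcal A$ be the space of families $f$ of weight $1$ that depend only on $\xi$ and have $f_0=0$ on $\Xi$. Repeat the last paragraph of the proof of Proposition~\ref{p-jets}, with $S_1$ in place of $\Av$ and Fourier series in place of the Fourier transform. It shows that the functions $f_0$, $f\in\mathcal A$, realize all $1$-jets outside $\Xi$, and all $1$-jets with zero value at the points of $\Xi$. By the theorems of Sard and Baire, a generic $h\in\mathcal A^n$ has the required property. Note that $|h_\tau|\le C(y'')e^{\kappa|w|^2/2}$, because $h$ has weight $1$.

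{\it Step 3: the last component.} Let $\Xi'\supset\Xi$ be the zero set of $h_0$; it is countable. For $c\in\Xi'$ put $\ell_c(z)=\zeta-\zeta(a)$ if $c=\Pi a$ with $a\in Z$, and $\ell_c=1$ otherwise. Let $\mathcal G$ be the Fr\'echet space of families $G$ of weight $-n$ such that, on each line $\Pi^{-1}(c)$ with $c\in\Xi'$,
$$
G_0=\Lambda_c(G)\,\ell_c
$$
for some constant $\Lambda_c(G)$. We claim that none of the functionals $\Lambda_c$ is identically zero.

Fix $c$. For $\tau$ in a neighborhood $V$ of $0$, the mapping $h_\tau$ has a unique zero $c(\tau)$ near $c$. It is continuous in $\tau$, and we may assume that $|c(\tau)-c|<1$. Put $\ell^\tau(z)=\zeta-\zeta(a(\tau))$ if $c=\Pi a$ with $a\in Z$, and $\ell^\tau=1$ otherwise. For $t\in\Z^m$ with $jt\in V$, the point $c_t=c(jt)+\Pi t$ lies in $\Xi'$. If $V$ is small enough, then
\begin{equation}\label{ell}
\ell^{jt}(z-t)=\ell_{c_t}(z).
\end{equation}

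To check (\ref{ell}), suppose first that $c=\Pi a$ with $a\in Z$. Since $Z$ is open, $a(jt)+t\in Z$. Hence $\Pi a(jt)$ is a zero of $h_{jt}$ near $c$, and $c_t=\Pi(a(jt)+t)$. This gives (\ref{ell}).

Suppose next that $c\notin\Pi Z$. We must show that $c_t\notin\Pi Z$ for small $jt$. Otherwise there are nets $jt_\nu\to0$ and $a_\nu\in Z$ with $\Pi(a_\nu-t_\nu)\to c$. By properness we may assume that $a_\nu-t_\nu$ converges to a point $a$. Then $a\in Z'$, $\Pi a=c$, and $a_\nu\to a$ in the Bohr topology. Since $Z$ is closed, $a\in Z$, a contradiction.

Now put
$$
\Delta_\tau(\xi)=\det\int_0^1dh_\tau\big(c(\tau)+s(\xi-c(\tau))\big)\,ds .
$$
The matrix under the determinant sends $\xi-c(\tau)$ to $h_\tau(\xi)$. So $\Delta_\tau$ vanishes at all zeros of $h_\tau$ other than $c(\tau)$, while $\Delta_0(c)\ne0$. Also $|\Delta_\tau|\le C(y'')e^{C|w|^2}$. Let $w_\tau$ be the first coordinate of $c(\tau)$. Let $\chi$ be a continuous function on $K$, supported in $V$, with $\chi(0)=1$. Define
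$$
g_\tau(z)=\chi(\tau)\,\Delta_\tau(\Pi z)\,\ell^\tau(z)\,
\exp\big(-A\,[(w-w_\tau)\zeta+\langle z'',z''\rangle]\big).
$$
On subtubes the real part of the square bracket is $|x|^2+O(1+|x|)$. So (\ref{dec}) holds with $k=-n$ when $A$ is large.

Let $G=S_{-n}g$ and $c'\in\Xi'$. Consider the term of $G_0$ with index $t$ on the line $\Pi^{-1}(c')$. The point $c'-\Pi t$ is a zero of $h_{jt}$. So the term vanishes unless $jt\in V$ and $c'=c_t$. In that case $J_{-t}$, $\Delta_{jt}$ and the exponential factor are constant on the line. By (\ref{ell}), the term is then a constant multiple of $\ell_{c'}$. Thus $G\in\mathcal G$. For $c'=c$ only $t=0$ contributes, since $|\Pi t|\ge1$ for $t\ne0$. Hence $\Lambda_c(G)\ne0$, and the claim is proved.

By Baire's theorem there is $G\in\mathcal G$ with $\Lambda_c(G)\ne0$ for all $c\in\Xi'$. The zero set of $(h_0,G_0)$ is then exactly $Z$, and each zero is nondegenerate.

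{\it Step 4: removing the twist.} The matrices $D_t={\rm diag}(J_t,\dots,J_t,J_t^{-n})$ of size $m$ depend only on $(z_1,z_2)$ and $(t_1,t_2)$. They define a holomorphic vector bundle with trivial determinant over $\C^2/\Z^2\cong(\C^*)^2$. The base is homotopy equivalent to a $2$-torus, so the bundle is topologically trivial. By Grauert's theorem it is holomorphically trivial. Thus there is an entire invertible matrix $\Phi$ with $\Phi(z+t)=\Phi(z)D_t(z)$ for $t\in\Z^m$.

The family $F_\tau=\Phi\cdot(h_\tau,G_\tau)^T$ is continuous and satisfies (\ref{equiv}) for $t\in\Z^m$. Therefore $(\tau,s)\mapsto F_\tau(\cdot+s)$ is continuous on $K\times[0,1]^m$ for uniform convergence on subtubes. Its compact image contains all real translates of $F_0$. So $F_0$ is almost periodic, and it has the required zeros.\bs

\begin{cor}
Let $m\ge2$. Every almost periodic discrete set in $\C^m$ with bounded imaginary part is the zero set of an entire almost periodic mapping $\C^m\to\C^m$ with nondegenerate zeros. Every almost periodic discrete set in $T_\O$ coincides, on each subtube, with the zero set of such a mapping.
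\end{cor}

\ws For the first statement take $Z=Z'$. For the second, enlarge the subtube so that its boundary contains no point of $Z'$, and let $Z$ be the part of $Z'$ inside it.\bs

The corollary applies to the set in the first example of Section 5 and to the set $Z^{1/2}$ in the second, although neither is regularly realizable. For $m=1$ its second statement is false, by \cite{T} and \cite{F1}.

The theorem also produces zero sets that are not almost periodic. Let $\mathcal L$ be a lattice in $\R^m\times H$, where $H$ is a locally compact abelian group of the form $\R^d\times({\rm finite})$. Assume that $\mathcal L$ projects injectively to $\R^m$, and write its points as $(x,x^*)$. Let $\mathcal W\subset H$ be a nonempty compact set with no point $x^*$ on its boundary. The set $\{x:\ x^*\in\mathcal W\}$ is called a {\it generic model set}. The vertex sets of generic Penrose tilings are of this form \cite{BG}.

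\begin{cor}
For $m\ge2$, every generic model set in $\R^m$ is the set of all complex zeros of an entire almost periodic mapping $\C^m\to\C^m$, and these zeros are nondegenerate.
\end{cor}

\ws Let $Z'$ consist of the points $x+i\,\dist(x^*,\mathcal W)\,(1,0,\dots,0)$, where $(x,x^*)\in\mathcal L$. For a compactly supported test function, the sum over $Z'-t$ is the value at $(t,0)$ of a continuous $\mathcal L$-periodic function on $\R^m\times H$. So $Z'$ is an almost periodic discrete set in $\C^m$. The model set equals $Z'\cap\R^m$, so it is closed in $Z'$. It is open because each of its points has $x^*$ in the interior of $\mathcal W$.\bs

\section{Further remarks}

Our results leave three questions open. First, we do not know whether the factor $(q-1)!$ in Theorem~\ref{t-class} can be dropped for $q\ge3$. Theorem~\ref{t-oka} reduces this to a problem in homotopy theory.

Second, for singular chains we have no test for the existence of a defining system. Such a test would have to decide, in particular, when a germ of a chain is a complete intersection.

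Third, we do not know whether the compactness of $\O_0$ is needed in Theorem~\ref{t-disc}. Without it, Theorem~\ref{t-A} realizes every almost periodic discrete set on the whole tube, at the cost of one extra equation.

\end{document}
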